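# Wildcard periods in two passes: a short, self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ergün, Grigorescu, Sadeqi Azer and Zhou gave a two-pass streaming algorithm that finds all wildcard-periods of a length-$n$ string with at most $k$ wildcards. It uses $O(k^3\log^9 n)$ bits and $O(k^2\,\mathrm{polylog}\,n)$ amortized time per symbol. We prove this theorem from scratch, with $O(k^3\log^2 n)$ bits and $O(k^2\log n)$ time per symbol. The algorithm is ordinary prefix doubling with run-length encoded queues. The proof uses no $k$-mismatch algorithm, no sparse recovery and no periodicity lemma. An optional last section shows that the same algorithm needs only $O(k^2\log^2 n)$ bits.

## 1. Introduction

Strings consist of *letters* $1,\dots,\sigma$ and *wildcards*, which we encode as $0$. An integer $p\in[1,n]$ is a *wildcard-period* of a string $S$ of length $n$ if the wildcards can be replaced by letters so that the result has period $p$. Equivalently, in each residue class of positions modulo $p$, all letters of $S$ are equal.

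We use the usual model: a word RAM with $\Theta(\log n)$-bit words, $\sigma=n^{O(1)}$, and write-only output. The length $n$ and a bound $k\ge1$ on the number of wildcards are given.

### Previous results

The main theorem of Ergün, Grigorescu, Sadeqi Azer and Zhou [10] states that all wildcard-periods can be found in two passes, with $O(k^3\log^9 n)$ bits and $O(k^2\,\mathrm{polylog}\,n)$ amortized time per symbol. They remark that using [7] reduces the space to $O(k^3\log^3 n)$. One pass requires $\Omega(n)$ bits, even without wildcards [11].

The proof in [10] uses the streaming $k$-mismatch algorithm of [6], a structure theorem from [9] on greatest common divisors of approximate periods, and a count of the possible wildcard assignments. It treats $p\le n/2$ and $p>n/2$ separately.

El Ghazi and Starikovskaya [8] report a gap in the analysis of [9]. They give a one-pass algorithm with $O(k^2\log^3 n)$ bits and $O(nk\log^5 n)$ total time. It finds the shifts $p\le n/2$ under which $S$ matches itself. This condition is weaker than being a wildcard-period: the string $1\,0\,2$ satisfies it for $p=1$. Their proof rests on the Hamming distance sketches of Clifford, Kociumaka and Porat [7] and on the structure theorem for $k$-mismatch occurrences of Charalampopoulos, Kociumaka and Wellnitz [4].

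### What is new

**Theorem 1.** *Fix $c\ge1$. There is a randomized two-pass streaming algorithm that, for every string of length $n$ with at most $k$ wildcards, outputs exactly the set of its wildcard-periods with probability at least $1-n^{-c}$. It uses $O(k^3\log^2 n)$ bits and $O(k^2\log n)$ time per symbol.*

This contains the main theorem of [10], with no restriction on the periods or on the positions of the wildcards. The main contribution is the proof, in Sections 2–4. Both earlier approaches reduce wildcards to mismatches, and avoiding that reduction removes their two heavy tools.

* **The structure theorem is replaced by a direct count.** If $d$ is the least distance between nearby occurrences of a pattern, then all but $O(k^2)$ of them can be slid by $d$ to give another occurrence.
* **The mismatch algorithms and sketches are replaced by one polynomial identity test.** Wildcard positions are visible in the stream, so they can be cancelled by a polynomial that vanishes on them.

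One algorithm handles all period lengths, and it never stores wildcard assignments for its candidates. Section 5, which is not needed for Theorem 1, sharpens the count and saves a factor of $k$.

**Theorem 2.** *The same algorithm needs only $O(k^2\log^2 n)$ bits.*

The one-pass results for $p\le n/2$ in [8, 10] are separate statements, and we do not reprove them.

### Credit for ideas

Prefix doubling with queues of candidates comes from exact streaming pattern matching [14, 11, 2]; see also [12]. Our fingerprint combines that of Karp and Rabin [13] with the power sums of [5, 7], and uses the erasure-locator polynomial of Reed–Solomon decoding. That overlapping occurrences force an approximate period is standard, and [6, 7] exploit the resulting sparse difference sequences. Descriptions of occurrences by few arithmetic progressions are proved, by longer arguments, in [4] for mismatches and in [1] for mismatches with wildcards in the pattern. Section 5 uses the idea of aligning violations of a period [3, 1]. No result of these papers is used as a black box.

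### Notation

Positions start at $0$, and $U[a,b)=U[a]\cdots U[b-1]$. Two symbols *match*, written $a\sim b$, if they are equal or one of them is a wildcard. A string $P$ *occurs* in $T$ at position $p$ if $0\le p\le |T|-|P|$ and $P[i]\sim T[p+i]$ for all $0\le i<|P|$. The signs $=$ and $\ne$ always treat the wildcard as an ordinary symbol. A *run* of a sequence is a maximal block of equal consecutive terms.

## 2. The gaps between occurrences repeat

**Lemma 3.** *Let $P$ and $T$ have at most $k$ wildcards each, and let $m=|P|$. Let $p_1<\dots<p_s$ be consecutive occurrences of $P$ in $T$, with $p_s-p_1\le m$. Then the sequence of strings*
$$T[p_1,p_2),\ T[p_2,p_3),\ \dots,\ T[p_{s-1},p_s),$$
*which we call the gaps, has $O(k^2)$ runs.*

*Proof.* Splitting the list at the midpoint of $[p_1,p_s]$ leaves out only one gap. So we may assume that $p_s-p_1\le m/2$ and $s\ge2$. Trim $T$ so that $p_1=0$ and $|T|=p_s+m$. Put
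$$d=\min_j\,(p_{j+1}-p_j)\le m/2 .$$
A *break* of a string $U$ is a position $x<|U|-d$ with $U[x]\ne U[x+d]$. Let $D$ and $E$ be the sets of breaks of $P$ and $T$.

*Step 1: there are few breaks.* Choose occurrences $a$ and $a+d$. For $i<m-d$ we have
$$P[i]\sim T[a+d+i]\sim P[i+d].$$
If $i\in D$, one of these three symbols is a wildcard. Hence $|D|\le3k$.

Each of $T[0,m)$ and $T[p_s,p_s+m)$ differs from $P$ in at most $2k$ positions. Changing a symbol creates at most two breaks, so each of these strings has at most $7k$ breaks. A break $x$ of $T$ is a break of the first string if $x<m-d$. Otherwise $x\ge m/2\ge p_s$, and it gives a break of the second. Hence $|E|\le14k$.

*Step 2: there are few irregular occurrences.* Call an occurrence $p$ *regular* if

* **(a)** there is no $i\in D$ with $p+i\in E$, and
* **(b)** $E$ is disjoint from $[p,p+d)$ and from $[p+m-d,p+m)$.

At most $|D||E|\le42k^2$ occurrences violate (a). Occurrences are at least $d$ apart, so each element of $E$ makes at most two of them violate (b). Thus at most $28k$ occurrences violate (b).

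*Step 3: if $p<p_s$ is regular, then the next occurrence is $p+d$.* We have $p+d\le p_s$, so $P$ fits in $T$ at position $p+d$. Let $0\le i<m$. If $p+i\notin E$, then
$$P[i]\sim T[p+i]=T[p+d+i].$$
If $p+i\in E$, then $i<m-d$ by (b) and $i\notin D$ by (a), so
$$P[i]=P[i+d]\sim T[p+d+i].$$
Thus $p+d$ is an occurrence. It is the next one because $d$ is minimal.

Finally, suppose that $j+2\le s$ and that $p_j$ and $p_{j+1}$ are both regular. By Step 3, the gaps starting at them are $T[p_j,p_j+d)$ and $T[p_j+d,p_j+2d)$. These are equal by (b). So the number of runs is at most one plus twice the number of irregular occurrences. ∎

## 3. A fingerprint that can ignore wildcards

Fix a prime $q$ with $\max(\sigma,n^{c+3})+1\le q\le n^{O(1)}$. Random sampling finds one before the stream starts, in $\mathrm{polylog}\,n$ time and with failure probability at most $n^{-c}/2$. Choose $r$ uniformly from $\mathbb F_q\setminus\{0\}$. For a string $U$ and a polynomial $f\in\mathbb F_q[X]$, put
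$$\langle U,f\rangle=\sum_{i<|U|}U[i]\,f(i)\,r^i\in\mathbb F_q .$$
The *fingerprint* of $U$ consists of the $O(k)$ words
$$\varphi(U)=\bigl(|U|,\ r^{|U|},\ r^{-|U|},\ \langle U,1\rangle,\ \langle U,X\rangle,\ \dots,\ \langle U,X^{2k}\rangle\bigr).$$
By linearity, it gives $\langle U,f\rangle$ in $O(k)$ time for every $f$ of degree at most $2k$.

**Lemma 4.** *Any two of $\varphi(U)$, $\varphi(V)$, $\varphi(UV)$ give the third in $O(k^2)$ time and $O(k)$ words.*

*Proof.* The first three entries are immediate. With $u=|U|$, every polynomial $f$ satisfies
$$\langle UV,f\rangle=\langle U,f\rangle+r^{u}\,\langle V,f(X+u)\rangle .$$
For $j=0,\dots,2k$, take $f=X^j$ to obtain $\varphi(UV)$ or $\varphi(U)$, and take $f=(X-u)^j$ to obtain $\varphi(V)$. Each power $(X\pm u)^j$ is computed from the previous one in $O(k)$ time. ∎

From now on $S$ is the input, and $H_t=\varphi(S[0,t))$.

**Lemma 5.** *There are tests for the following two tasks, each using $O(k)$ words. With probability at least $1-n^{-c}/2$ over $r$, they are correct for all $p,\ell\ge1$ with $p+\ell\le n$ simultaneously.*

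1. *Given $H_p$, $H_\ell$, $H_{p+\ell}$ and the wildcard positions in $S[0,p+\ell)$, decide in $O(k^2)$ time whether $S[0,\ell)$ occurs in $S$ at $p$.*
2. *Given $H_p$, $H_{n-p}$, $H_n$ and the wildcard positions in $S$, decide in $O(k^2+k\log n)$ time whether $p$ is a wildcard-period of $S$.*

*Proof.* (1) Let $U=S[0,\ell)$ and $V=S[p,p+\ell)$. We have $\varphi(U)$, and Lemma 4 gives $\varphi(V)$. Let $Z$ be the set of the at most $2k$ positions where $U$ or $V$ has a wildcard. Compute
$$f=\prod_{z\in Z}(X-z),$$
and accept if and only if
$$\langle U,f\rangle-\langle V,f\rangle=\sum_{i<\ell}\bigl(U[i]-V[i]\bigr)f(i)\,r^i$$
is zero. For $0\le i<\ell$, we have $f(i)=0$ exactly when $i\in Z$. So the sum, viewed as a polynomial in $r$, vanishes identically exactly when $U$ occurs at $p$. Otherwise it has fewer than $n$ roots. There are fewer than $n^2/2$ pairs $(p,\ell)$, so the probability that any test errs is at most $n^3/(2(q-1))\le n^{-c}/2$.

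(2) We must check that each letter equals the next letter in its residue class modulo $p$, skipping wildcards. Test (1) with $\ell=n-p$ checks all pairs of letters at distance exactly $p$. Reject if it fails.

Otherwise $U$ and $V$ agree outside $Z$. For $z\in Z$ and $f_z=f/(X-z)$, this gives
$$\langle U,f_z\rangle-\langle V,f_z\rangle=\bigl(U[z]-V[z]\bigr)\,f_z(z)\,r^z .$$
Since $f_z(z)r^z\ne0$, we obtain $U[z]-V[z]$ in $O(k+\log n)$ time. We know which of $U[z]=S[z]$ and $V[z]=S[z+p]$ are zero, and at least one is, so we obtain both. We now know every symbol at distance $p$ from a wildcard.

The pairs still to be checked are $S[w-p]$ and $S[w'+p]$, where $w,w+p,\dots,w'$ is a maximal chain of wildcard positions with $w-p\ge0$ and $w'+p<n$. We know both letters of each such pair, so we list the chains and compare, in $O(k^2)$ time. ∎

## 4. The algorithm: proof of Theorem 1

The algorithm keeps $O(\log n)$ double-ended queues $Q_1,Q_2,Q_4,\dots$, all initially empty. Each holds positions $p$ in increasing order, together with their fingerprints $H_p$. A position in $Q_m$ is waiting to be tested against the prefix of length $m$. In both passes, "time $t$" means that $t$ symbols have been read, and the current $H_t$ is maintained by Lemma 4.

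**Pass 1.** Record the wildcard positions. Save $H_n$, and save $H_m$ for every power of two $m\le n$. At each time $t=1,\dots,n$:

1. For each power of two $m<t$: if the first element of $Q_m$ is $p=t-m$, remove it and test whether $S[0,m)$ occurs at $p$. If it does, append $p$ to $Q_{2m}$.
2. Append $t$ to $Q_1$.

**Pass 2.** Output the trivial period $n$. At each time $t=1,\dots,n-1$, let $m$ be the power of two with $m\le t<2m$. If the last element of $Q_{2m}$ is $p=n-t$, remove it and test whether it is a wildcard-period. If it is, output it.

The tests are those of Lemma 5, and their inputs are available. Pass 1 has $H_p$, $H_m$ and $H_t=H_{p+m}$. Pass 2 has $H_p$, $H_n$ and $H_t=H_{n-p}$. Assume from now on that all tests are correct.

**Correctness.** If $S[0,m)$ occurs at $p$, then so does every shorter prefix. By induction on the power of two $m$, a position $p\in[1,n-m]$ therefore enters $Q_{2m}$ if and only if $S[0,m)$ occurs at $p$. It enters at time $p+m$ and leaves at time $p+2m$, if pass 1 lasts that long. So at the end of pass 1,
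$$Q_{2m}=\{\,p\ge1:\ m\le n-p<2m\ \text{ and }\ S[0,m)\text{ occurs at }p\,\}.$$
If $p<n$ is a wildcard-period, then $S[0,n-p)$ occurs at $p$, so $p$ lies in one of these queues. Pass 2 tests all their elements, in decreasing order. The output is therefore exactly the set of wildcard-periods.

**Storing the queues.** A nonempty queue holding $p_1<\dots<p_s$ is stored as $H_{p_1}$, $H_{p_s}$, and the run-length encoding of the sequence
$$\varphi(S[p_1,p_2)),\ \dots,\ \varphi(S[p_{s-1},p_s)).$$
Each queue operation is at most one application of Lemma 4 and an update of the first or last run:

* To append $p$, compute the fingerprint of the new gap from $H_{p_s}$ and $H_p$.
* To remove $p_1$, compute $H_{p_2}$ from $H_{p_1}$ and the fingerprint of the first gap.
* To remove $p_s$, compute $H_{p_{s-1}}$ from $H_{p_s}$ and the fingerprint of the last gap.

**Space.** The queue $Q_1$ has at most one element. At every moment, $Q_{2m}$ holds consecutive occurrences of $S[0,m)$ in $S$, all within distance $m$ of each other. Equal gaps have equal fingerprints, so by Lemma 3 its encoding has $O(k^2)$ runs. Each run takes $O(k\log n)$ bits. The $O(\log n)$ queues thus take $O(k^3\log^2 n)$ bits, which dominates all other storage. To make this bound hold for every $r$, abort if a queue exceeds its allowance. This can happen only after a test has erred.

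**Time and error.** Each symbol in pass 1 causes $O(\log n)$ tests and queue operations, each costing $O(k^2)$. Each symbol in pass 2 costs $O(k^2+k\log n)$. The total failure probability, including the choice of $q$, is at most $n^{-c}$.

This proves Theorem 1. ∎

## 5. A sharper count: proof of Theorem 2

It suffices to improve the bound in Lemma 3 to $O(k)$ runs. We keep the notation and normalizations of its proof. If $(k+1)d>m/2$, then $s-1\le m/(2d)<k+1$ and we are done. So assume that $(k+1)d\le m/2$.

In the definition of a regular occurrence, replace (a) by

* **(a′)** both $P$ and $T[p,p+m)$ have wildcard-period $d$.

*Step 3 remains true.* Each residue class modulo $d$ has more than $2k$ positions in $[0,m)$. So it contains a position where $P$ and $T[p,p+m)$ both have a letter, and these two letters are equal. By (a′), all letters of both strings in this class are equal. Hence $P[i]\sim T[p+d+i]$ for $i<m-d$. For $i\ge m-d$, condition (b) gives $P[i]\sim T[p+i]=T[p+d+i]$.

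It remains to show that only $O(k)$ occurrences violate (a′).

A *clash* in a string is a pair of positions $x<y$, congruent modulo $d$, that hold different letters. Its *length* is $y-x$. A string has wildcard-period $d$ exactly when it has no clash. A clash is *tight* if all of $x+d,x+2d,\dots,y-d$ hold wildcards. A clash that is not tight contains a shorter tight one. In $T$, a tight clash has length at most $(k+1)d\le m/2$, and its left end lies in $E$.

Let $\lambda$ be the least length of a clash in $P$, with $\lambda=\infty$ if there is none. Call an occurrence *inner* if it is not among the first $2k$ or the last $2k$ occurrences.

**Claim.** *If $p$ is inner, then $T[p,p+m)$ has no clash shorter than $\lambda$.*

*Proof.* Let $(x,y)$ be a tight clash of $T$ shorter than $\lambda$. Consider the occurrences $a$ that cover it, meaning $a\le x$ and $y<a+m$. For each of them, $P[x-a]$ or $P[y-a]$ is a wildcard, since otherwise $P$ would have a clash shorter than $\lambda$. So there are at most $2k$ of them, and they are consecutive in the list. If $y<m$, they include $p_1$. Otherwise $x\ge m/2\ge p_s$, and they include $p_s$. So none of them is inner. ∎

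If $\lambda=\infty$, the claim shows that every inner occurrence satisfies (a′). At most $4k$ occurrences then violate it.

If $\lambda<\infty$, fix a clash $(i,i+\lambda)$ of $P$, and let $p$ be inner. For at most $2k$ values of $p$, one of $T[p+i]$ and $T[p+i+\lambda]$ is a wildcard. For the other values, $(p+i,\,p+i+\lambda)$ is a clash of $T$. It is tight by the claim, so $p+i\in E$, which allows at most $14k$ values of $p$. Hence $s\le4k+2k+14k=20k$.

In both cases there are $O(k)$ irregular occurrences, and so $O(k)$ runs. The queues therefore take $O(k^2\log^2 n)$ bits. ∎
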